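\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Quasirandom Graphs and Even Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of graphs is forcing if a large graph that contains its members as often as a random graph does must be quasirandom. Chung, Graham, and Wilson asked in 1989 which families are forcing. We prove that every finite forcing family contains a graph with an induced even cycle. This answers their question for all finite families closed under taking induced subgraphs: such a family is forcing if and only if it contains an even cycle. The criterion extends to infinite families when the edge density tends slowly to zero, but not at constant density. Indeed, while Shapira and Tyomkyn showed that the cliques are not forcing, we show that the cliques together with the cliques minus an edge are. This gives a forcing family with no finite forcing subfamily.
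\end{abstract}

\section{Even holes and clique cutsets.}

A \emph{hole} in a graph is an induced cycle with at least four vertices, and a graph is \emph{even-hole-free} if all its holes have odd length. A shortest cycle of a bipartite graph is an even hole, so
\begin{equation}\label{eq:forest}
\text{\emph{every induced bipartite subgraph of an even-hole-free graph is a forest.}}
\end{equation}
Forests, cliques, odd cycles and odd wheels are even-hole-free, and so are the \emph{chordal} graphs, which have no holes at all. Even-hole-free graphs came to prominence in structural graph theory as relatives of perfect graphs. They can be recognized in polynomial time~\cite{CCKV}, but their structure is intricate; see the survey~\cite{Vu}.

A basic way of taking a graph apart is to cut it along a clique~\cite{Ta}. Call a graph $F$ an \emph{atom} if it has at least three vertices and $F-Q$ is connected or empty for every clique $Q$ of $F$, the empty clique included. An atom is connected and has minimum degree at least two. Any other graph on at least three vertices is the union of two smaller induced subgraphs that intersect in a clique. By a theorem of Dirac~\cite{Di}, the only chordal atoms are cliques, while the even-hole-free atoms also include the odd cycles, the odd wheels and many more complicated graphs.

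For $k\ge 3$, let $\E_k$ be the family of even-hole-free graphs in which every induced atom has at most $k$ vertices. This infinite family contains all even-hole-free graphs on at most $k$ vertices, all forests, and all chordal graphs with no clique on $k+1$ vertices.

We will see that even holes govern a seemingly unrelated question: which subgraph counts can certify that a graph behaves like a random one?

\section{Which families force quasirandomness.}

We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of a graph $F$. A \emph{homomorphism} $F\to G$ is a map between the vertex sets that sends edges to edges, and $\hom(F,G)$ is the number of these maps. An injective homomorphism is a \emph{labeled copy} of $F$. By a \emph{large graph} we mean a sequence of graphs whose number of vertices $n$ tends to infinity. Given a density $0<p<1$, a large graph has the \emph{correct count} of $F$ if it contains
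$$(1+o(1))\,p^{e(F)}n^{v(F)}$$
labeled copies of $F$, as the random graph $G(n,p)$ typically does.

\begin{theorem}[Chung, Graham, and Wilson~\cite{CGW}]\label{thm:CGW}
Fix $0<p<1$ and $\ell\ge2$. For a large graph $G$ the following are equivalent.
\begin{enumerate}
\item[(Q1)] $G$ has the correct counts of the edge $K_2$ and of the cycle $C_{2\ell}$.
\item[(Q2)] $G$ has the correct count of every fixed graph.
\item[(Q3)] Every set $S\subseteq V(G)$ spans $p|S|^2+o(pn^2)$ labeled edges.
\end{enumerate}
\end{theorem}

A large graph satisfying (Q3) is \emph{$p$-quasirandom}. Following Chung and Graham~\cite{CG}, we also use this notion when $p=p(n)$ tends to zero.

\begin{definition}
A family of graphs $\F$ is \emph{$p$-forcing} if every large graph with the correct count of each $F\in\F$ is $p$-quasirandom. It is \emph{forcing} if it is $p$-forcing for every constant $0<p<1$.
\end{definition}

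The problem of classifying forcing families goes back to~\cite{CGW}. Much of the work on it has concerned the conjecture that $\{K_2,H\}$ is forcing for every bipartite graph $H$ with a cycle~\cite{SkTh,CFS}, to which a counterexample was announced in 2026~\cite{OAI}. Forcing pairs of nonbipartite graphs were found in~\cite{CHPS,HPS,RS,HKPP}. Spasi\'c~\cite{Sp}, answering a question of Graham, constructed forcing triples that contain no forcing pair.

On the negative side there are criteria for pairs~\cite{Sp}, and constructions tailored to particular families. The edge, the two-edge path and the triangle do not form a forcing family~\cite{CGW}, and neither do all trees or all cycles (see~\cite{ST}). Shapira and Tyomkyn~\cite{ST} answered a question of Horn by showing that the family of all cliques is not forcing. Their counterexample is a complete multipartite graph whose part sizes come from the roots of the deformed exponential function.

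Such constructions run into trouble as soon as cliques are glued together. Let $K_j^-$ denote $K_j$ with one edge removed, that is, two copies of $K_{j-1}$ glued along a $K_{j-2}$.

\begin{example}\label{ex:diamond}
Suppose that $p$ is constant and $G$ has the correct counts of $K_2$, $K_3$ and $K_4^-$. Then the Cauchy--Schwarz inequality is asymptotically tight for the numbers of triangles through the edges, so almost all adjacent pairs have $(p^2+o(1))n$ common neighbors. If this also held for nonadjacent pairs, then the count of $C_4$ would be correct. A counterexample must therefore hide almost all of its atypical pairs among the nonedges.
\end{example}

Gluing larger graphs along larger cliques imposes many more conditions of this kind. Our main result says that, in the absence of even holes, all of them can be met at once and with no error.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are a number $0<p_k<1$ and a $k$-partite graph $G_k$, consisting of two halves of equal size with no edge between them, such that
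$$\hom(F,G_k)=p_k^{e(F)}\,v(G_k)^{v(F)}\qquad\text{for all }F\in\E_k .$$
The family $\E_k$ is not $p$-forcing for any $0<p\le p_k$. In particular, every finite forcing family contains a graph with an even hole.
\end{theorem}

For instance, no finite family of chordal graphs is forcing. Call a family \emph{hereditary} if it is closed under taking induced subgraphs, as the families of all cliques and of all forests are. For hereditary families the necessary condition of Theorem~\ref{thm:main} is also sufficient. We say that a density $p=p(n)$ is \emph{slowly vanishing} if $p\to0$ and $p=n^{-o(1)}$.

\begin{theorem}\label{thm:her}
For a hereditary family $\F$, finite or infinite, the following are equivalent.
\begin{enumerate}
\item[(a)] $\F$ contains an even cycle.
\item[(b)] $\F$ contains a forcing pair.
\item[(c)] $\F$ has a finite forcing subfamily.
\item[(d)] $\F$ is $p$-forcing for some slowly vanishing $p$.
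\item[(e)] $\F$ is $p$-forcing for every slowly vanishing $p$.
\end{enumerate}
In particular, a finite hereditary family is forcing if and only if it contains an even cycle.
\end{theorem}

So among finite hereditary families, the pairs in (Q1) are the only source of forcing. One might expect the same of infinite hereditary families at constant density, with the result of~\cite{ST} as a special case. This is false.

\begin{theorem}\label{thm:inf}
The family $\K^-=\{K_2\}\cup\{K_j,K_j^-:j\ge3\}$ is forcing, but none of its finite subfamilies is.
\end{theorem}

The families of all chordal graphs, all interval graphs, all split graphs and all threshold graphs contain $\K^-$ and have no even holes. Each of them is therefore forcing and has no finite forcing subfamily.

The proof of Theorem~\ref{thm:main} corrects the counts of the atoms one at a time, inside a host graph in which all cliques of a given size look alike. The device that alters a count is the construction of Cai, F\"urer, and Immerman~\cite{CFI}, taken modulo $q$. Our analysis of it follows the duality argument of Roberson~\cite{Ro}, and the balanced weightings below are a variant of his weak oddomorphisms. One step of Lemma~\ref{lem:weights} is an argument on induced paths in atoms known from the work of Duchet~\cite{Du}. What we add is a way to multiply the count of an atom by a prescribed rational factor while keeping both the symmetry of the host and the counts that have already been corrected.

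\section{Proofs of the theorems.}

\subsection{The finite case.}

For a graph $G$ with at least one edge, put
$$t(F,G)=\frac{\hom(F,G)}{v(G)^{v(F)}},\qquad \rho(G)=t(K_2,G),\qquad \tau(F,G)=\frac{t(F,G)}{\rho(G)^{e(F)}} .$$
Our goal is to make $\tau(F,G)$ equal to $1$. This holds automatically if $v(F)\le2$.

Fix $k\ge3$. We call $G$ \emph{good} if it contains $K_k$ and, for every $j$, its automorphism group is transitive on the ordered $j$-cliques. If $G$ is good and $v(F)\le k$, then $\tau(F,G)$ is a positive rational number. A \emph{refinement} of $G$ is a graph $G'$ with a homomorphism $G'\to G$, the \emph{projection}, all of whose fibers have the same size. A refinement of a refinement is again a refinement.

The following proposition is the core of the proof. We establish it in Section~\ref{sec:adjust}.

\begin{prop}\label{prop:adjust}
Let $G$ be good, let $F$ be an even-hole-free atom with $v(F)\le k$, and let $r$ be a positive rational number. Then $G$ has a good refinement $G'$ such that
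\begin{enumerate}
\item[(i)] $\tau(F,G')=r$;
\item[(ii)] $\tau(H,G')=\tau(H,G)$ for every even-hole-free graph $H\not\cong F$ with $v(H)\le v(F)$.
\end{enumerate}
\end{prop}

We also need a routine passage from one finite graph to a large graph. Call a graph \emph{halved} if it consists of two halves of equal size with no edge between them.

\begin{lemma}\label{lem:sample}
Let $\F$ be a family of graphs and let $p=n^{-o(1)}$, possibly constant. Suppose that for every finite $\F'\subseteq\F$ there is a halved graph $G$ such that $\tau(F,G)=1$ for all $F\in\F'$, and $p\le\rho(G)$ for all large $n$. Then $\F$ is not $p$-forcing.
\end{lemma}

\begin{proof}
Fix $\F'$ and $G$. Distribute $n$ vertices as evenly as possible into classes indexed by $V(G)$. Join each pair of vertices whose classes are adjacent in $G$ independently with probability $p/\rho(G)$. The expected number of labeled copies of $F\in\F'$ is
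$$(1+o(1))\,t(F,G)\,\bigl(p/\rho(G)\bigr)^{e(F)}n^{v(F)}=(1+o(1))\,p^{e(F)}n^{v(F)} .$$
Two potential copies are independent unless they share two vertices. The variance is thus $O(n^{2v(F)-2})$, which is negligible compared with the square of the mean. By Chebyshev's inequality, for every $\epsilon>0$ and all large $n$ there is an $n$-vertex graph in which the counts of all $F\in\F'$ are correct up to a factor $1\pm\epsilon$. Moreover, its vertex set splits into sets $X,Y$ of sizes $(1/2\pm\epsilon)n$ with no edge between them.

Apply this to the first $j$ members of $\F$ with $\epsilon=1/j$, and let $j$ grow sufficiently slowly with $n$. We obtain a large graph with the correct count of every $F\in\F$. It violates (Q3), since that property gives a total of $pn^2/2+o(pn^2)$ labeled edges when applied to $X$ and $Y$, and $pn^2+o(pn^2)$ when applied to $X\cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
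List the even-hole-free atoms with at most $k$ vertices, up to isomorphism, in nondecreasing order of their number of vertices. Start from the disjoint union of two copies of $K_k$, which is good, and apply Proposition~\ref{prop:adjust} with $r=1$ to each atom in turn. By (ii), no step undoes an earlier one. We arrive at a good graph $G_k$ with $\tau(F,G_k)=1$ for every atom $F$ on the list. As a refinement of the initial graph, $G_k$ is $k$-partite and halved. Put $p_k=\rho(G_k)$.

We show by induction on $v(F)$ that $\tau(F,G_k)=1$ for all $F\in\E_k$. We may assume that $v(F)\ge3$ and that $F$ is not an atom. Then $F$ is the union of smaller induced subgraphs $F_1,F_2$ that intersect in a clique $K_j$, where $j\ge0$. Since $G_k$ is good, every ordered $j$-clique of $G_k$ extends to the same number of homomorphisms from $F_1$, and likewise for $F_2$. Hence
$$\hom(F,G_k)\hom(K_j,G_k)=\hom(F_1,G_k)\hom(F_2,G_k).$$
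The two sides involve the same total numbers of vertices and of edges, so the identity also holds with $\tau$ in place of $\hom$. The graphs $F_1$, $F_2$ and $K_j$ are smaller members of $\E_k$, and therefore $\tau(F,G_k)=1$.

By Lemma~\ref{lem:sample}, $\E_k$ is not $p$-forcing for $0<p\le p_k$. Finally, every finite family of even-hole-free graphs is contained in some $\E_k$.
\end{proof}

\subsection{Adjusting a single count.}\label{sec:adjust}

An \emph{induced embedding} of $H$ in $G$ is an isomorphism from $H$ onto an induced subgraph of $G$. We will only be able to control homomorphisms of this kind, so our first step makes all others rare.

\begin{lemma}\label{lem:cube}
Let $G$ be good and let $\epsilon>0$. Then $G$ has a good refinement $G'$ such that $\tau(H,G')=\tau(H,G)$ for every even-hole-free graph $H$. If in addition $v(H)\le k$, then a uniformly random homomorphism $H\to G'$ is an induced embedding with probability at least $1-\epsilon$.
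\end{lemma}

\begin{proof}
Let $R$ be the $d$-dimensional hypercube, where $d\ge 3\binom k2/\epsilon$. The vertices of $G'$ are the pairs $(x,a)$, where $x\in V(G)$ and $a$ has one coordinate $a_e\in V(R)$ for every edge $e$ of $G$ at $x$. Join $(x,a)$ to $(y,a')$ if $e=xy$ is an edge of $G$ and $a_e,a'_e$ are adjacent in $R$. Since $G$ is regular, $G'$ is a refinement of $G$.

Let $H$ be even-hole-free and let $\phi:H\to G$ be a homomorphism. For an edge $e$ of $G$, let $H_e$ be the subgraph of $H$ induced by the preimages of the two ends of $e$. It is bipartite, and so by~\eqref{eq:forest} it is a forest. Lifting $\phi$ to a homomorphism $H\to G'$ amounts to choosing a homomorphism $H_e\to R$ for each $e$. Since $R$ is regular, $t(H_e,R)=(d/2^d)^{e(H_e)}$. Each edge of $H$ lies in exactly one $H_e$, so
$$t(H,G')=t(H,G)\,(d/2^d)^{e(H)} .$$
Comparing with the case $H=K_2$ gives $\tau(H,G')=\tau(H,G)$, and the case $H=K_k$ shows that $G'$ contains $K_k$.

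Every automorphism of $G$ lifts to $G'$ by relabeling coordinates. We may also choose an automorphism of $R$ for each edge $e$, and apply it to the $e$-coordinates at both ends of $e$. In a clique of $G'$, the $e$-coordinates, if there are any, form either a single vertex or an ordered edge of $R$. The automorphism group of $R$ is transitive on both. Thus any two cliques over the same ordered clique of $G$ are related by an automorphism, and $G'$ is good.

Finally, fix $\phi$, take a uniformly random lift, and let $u,v$ be distinct nonadjacent vertices of $H$. Their images in $G'$ can be equal or adjacent only if some edge $e$ of $G$ contains $\phi(u)$ and $\phi(v)$. Fix such an $e$, and let $g:H_e\to R$ be the corresponding uniformly random homomorphism. It suffices to bound the probability that $g(v)$ lies in the closed neighborhood of $g(u)$.

If $u,v$ are in different trees of $H_e$, this probability is $(d+1)/2^d\le3/d$. Otherwise, generate $g$ along the path from $u$ to $v$, each vertex going to a random neighbor of the image of the previous one. Let $w\ne u$ precede $v$ on this path. Then $g(w)=g(u)$ with probability at most $1/d$. If $g(w)\neq g(u)$, at most two neighbors of $g(w)$ lie in the closed neighborhood of $g(u)$. So the probability is again at most $3/d$. A union bound over the pairs $u,v$ completes the proof.
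\end{proof}

The next lemma is the combinatorial reason why even holes matter. Let $F$ be an atom, let $\phi:H\to F$ be a homomorphism, and let $q\ge2$. For a weighting $f:E(H)\to\Z_q$, a vertex $u$ of $H$ and a neighbor $z$ of $\phi(u)$ in $F$, put
$$f(u,z)=\sum_{v:\ uv\in E(H),\ \phi(v)=z} f(uv).$$
Call $f$ \emph{balanced} if for each $u$ this sum does not depend on $z$. In that case denote its value by $\omega(u)$.

\begin{lemma}\label{lem:weights}
Suppose that $H$ is even-hole-free and $v(H)\le v(F)$. If $\phi$ is an isomorphism, then the balanced weightings are the $q$ constant ones. Otherwise, the only balanced weighting is zero.
\end{lemma}

\begin{proof}
If $\phi$ is an isomorphism, then constant weightings are clearly balanced. So let $f$ be a nonzero balanced weighting; we must show that $\phi$ is an isomorphism and $f$ is constant. Let $D$ be the set of those $z\in V(F)$ for which $\omega$ vanishes on $\phi^{-1}(z)$. We claim the following.
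\begin{quote}
$(*)$ If $P$ is an induced path in $F$ with two distinct ends, both in $D$, then $f$ vanishes on the subgraph $H_P$ induced by $\phi^{-1}(V(P))$, and $V(P)\subseteq D$.
\end{quote}
As $P$ is induced, $\phi$ maps $H_P$ homomorphically to $P$. Thus $H_P$ is bipartite, and by~\eqref{eq:forest} it is a forest. If $f$ does not vanish on $H_P$, then some vertex $u$ lies in exactly one edge $uv$ of $H_P$ with nonzero weight. Now $\omega(u)=f(u,\phi(v))=f(uv)\ne0$, so $\phi(u)$ is not an end of $P$. It therefore has a second neighbor $z$ on $P$, and $f(u,z)=0\ne\omega(u)$, a contradiction. Hence $f$ vanishes on $H_P$, and then so does $\omega$. This proves $(*)$.

If $D=V(F)$, then applying $(*)$ to single edges gives $f=0$. So $F-D$ has a component $C$. Let $Q\subseteq D$ be the set of vertices outside $C$ with a neighbor in $C$. Two nonadjacent vertices of $Q$ would be joined by an induced path whose interior is a nonempty subset of $C$, contrary to $(*)$. Thus $Q$ is a clique.

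Suppose that some $z\in V(F)$ is not in the image of $\phi$. Then $z\in D$. All neighbors of $z$ are in $D$ too, since the sums $f(u,z)$ are empty. So $z\notin C\cup Q$, and the clique $Q$ separates $z$ from $C$. This is impossible in an atom. Therefore $\phi$ is surjective, and as $v(H)\le v(F)$ it is bijective.

Whenever $\phi(u)\phi(v)$ is an edge of $F$, we now have $\omega(u)=\omega(v)$. The common value is $f(uv)$ if $uv\in E(H)$, and $0$ otherwise. Since $F$ is connected, $\omega$ is constant, and it is nonzero because $D\ne V(F)$. Hence every edge of $F$ comes from an edge of $H$, and $f$ is constant.
\end{proof}

A \emph{flow} on a graph is a $\Z_q$-valued function $h$ on ordered pairs of adjacent vertices with $h(y,z)=-h(z,y)$. Its \emph{outflow} at $y$ is $\sum_z h(y,z)$. The outflows of a flow sum to zero. Conversely, on a connected graph every function on the vertices with sum zero is the outflow of some flow, as one sees by removing the leaves of a spanning tree one by one.

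\begin{lemma}\label{lem:gadget}
Let $G$ be good, let $F$ be an even-hole-free atom with $v(F)\le k$, and let $b\ge1$ and $q\ge2$ be integers. Let $\theta$ be the probability that a uniformly random homomorphism $F\to G$ is an induced embedding. Then $G$ has a good refinement $G'$ such that
$$\tau(F,G')=\Bigl(1-\theta+\theta\,\frac qb\Bigr)\tau(F,G),$$
and $\tau(H,G')=\tau(H,G)$ for every even-hole-free graph $H\not\cong F$ with $v(H)\le v(F)$.
\end{lemma}

\begin{proof}
We first blow up $G$ and mark a $1/b$ fraction of the resulting copies of $F$. We then multiply the weight of each marked copy by $q$ and destroy the others.

\medskip\noindent\emph{Step 1: the blow-up.}
Let $\mathcal S$ be the family of vertex sets of $G$ that induce a graph isomorphic to $F$. The vertices of a new graph $B$ are the pairs $(x,c)$, where $x\in V(G)$ and $c$ has one coordinate $c_S\in\Z_b$ for each $S\in\mathcal S$ containing $x$. Two vertices $(x,c)$ and $(x',c')$ are adjacent whenever $xx'\in E(G)$. As $G$ is vertex-transitive, $B$ is a refinement of $G$, and $t(H,B)=t(H,G)$ for every $H$.

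A \emph{site} is a set $T=\{(x,c^x):x\in S\}$ consisting of one vertex over each element of some $S\in\mathcal S$. The graph $B[T]$ induced by a site is isomorphic to $F$. We call $T$ \emph{marked} if $\sum_{x\in S}c^x_S=0$. A clique of $B$ is \emph{admissible} if every site contained in it is marked.

Let $\Gamma$ be the group of automorphisms of $B$ that permute the marked sites and permute the unmarked sites. It contains the automorphisms obtained from those of $G$ by relabeling coordinates. It also contains every \emph{shift}, which adds a constant $a_{x,S}$ to the coordinate $c_S$ of all vertices over $x$, where $\sum_{x\in S}a_{x,S}=0$ for each $S$.

For every $j$, the group $\Gamma$ is transitive on the ordered admissible $j$-cliques. Indeed, since $G$ is good, we may assume that two given such cliques lie over the same ordered clique $K$ of $G$. The differences of their coordinates prescribe $a_{x,S}$ for $x\in K\cap S$. If $S\subseteq K$, these values sum to zero by admissibility. Otherwise we can choose the remaining values so that the sum is zero. The resulting shift maps one clique to the other.

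Sites have at least three vertices, so all vertices and edges of $B$ are admissible. In particular, all edges of $B$ lie in the same number $m$ of sites.

\medskip\noindent\emph{Step 2: the graph $G'$.}
For each site $T$ choose a function $\beta_T:T\to\Z_q$ whose sum is $0$ if $T$ is marked, and $1$ if it is not. The vertices of $G'$ are the pairs $(y,s)$ of the following form. Here $y\in V(B)$, and $s$ has a coordinate $s_{T,z}\in\Z_q$ for each site $T\ni y$ and each neighbor $z$ of $y$ in $B[T]$, subject to
\begin{equation}\label{eq:vertex}
\sum_z s_{T,z}=\beta_T(y)\qquad\text{for every site }T\ni y .
\end{equation}
Join $(y,s)$ to $(y',s')$ if $yy'\in E(B)$ and
\begin{equation}\label{eq:edge}
s_{T,y'}+s'_{T,y}=0\qquad\text{for every site $T$ containing $y$ and $y'$.}
\end{equation}
The fiber over $y$ has $\prod_{T\ni y}q^{\deg_{B[T]}(y)-1}$ elements. This does not depend on $y$, as $\Gamma$ is vertex-transitive. Hence $G'$ is a refinement of $B$, and thus of $G$.

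\medskip\noindent\emph{Step 3: $G'$ is good.}
Let $\gamma\in\Gamma$. For each site $T$, the function $y\mapsto\beta_{\gamma T}(\gamma y)-\beta_T(y)$ on $T$ has sum zero, so it is the outflow of a flow $h_T$ on $B[T]$. For any choice of such flows, the map
\begin{equation}\label{eq:lift}
(y,s)\mapsto(\gamma y,\tilde s),\qquad \tilde s_{\gamma T,\gamma z}=s_{T,z}+h_T(y,z),
\end{equation}
respects~\eqref{eq:vertex} and~\eqref{eq:edge}. It is therefore an automorphism of $G'$.

A clique of $G'$ projects to an admissible clique of $B$: if the projection contains a site $T$, then the $T$-coordinates form a flow with outflow $\beta_T$, and so $T$ is marked. By Step~1 and~\eqref{eq:lift}, to prove transitivity it suffices to consider two cliques of $G'$ over the same ordered clique $K$ of $B$. Write their vertices as $(y,s^y)$ and $(y,\tilde s^y)$, for $y\in K$.

Fix a site $T$ and let $Q=K\cap T$. For $y\in Q$ and each neighbor $z$ of $y$ in $B[T]$, put
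$$h(y,z)=\tilde s^y_{T,z}-s^y_{T,z}=-h(z,y).$$
By~\eqref{eq:edge}, this is consistent on the edges inside $Q$. Extend $h$ by zero to a flow on $B[T]$. By~\eqref{eq:vertex} its outflow vanishes on $Q$, so its outflows on $T\setminus Q$ sum to zero. Since $F$ is an atom, $B[T\setminus Q]$ is connected or empty. We can therefore add a flow on $B[T\setminus Q]$ to obtain a flow $h_T$ whose outflow is zero everywhere. With these flows and with $\gamma$ the identity, the automorphism~\eqref{eq:lift} maps the first clique to the second.

To find a $K_k$ in $G'$, take a $k$-clique $K$ of $B$ all of whose coordinates $c_S$ are zero. It is admissible. For each site $T$ there is a flow $h_T$ on $B[T]$ whose outflow agrees with $\beta_T$ on $K\cap T$. Indeed, if $T\subseteq K$ then $\beta_T$ has sum zero, and otherwise we can change $\beta_T$ at a vertex outside $K$ to make its sum zero. The vertices $(y,s^y)$ with $y\in K$ and $s^y_{T,z}=h_T(y,z)$ form a $k$-clique.

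\medskip\noindent\emph{Step 4: counting.}
Let $H$ be even-hole-free with $v(H)\le v(F)$, and fix a homomorphism $\psi:H\to B$. For each $u\in V(H)$ choose a vertex $(\psi(u),s^u)$ of $G'$ uniformly and independently. For a site $T$, let $H_T$ be the subgraph of $H$ induced by $\psi^{-1}(T)$. Let $A_T$ be the event that
$$s^u_{T,\psi(v)}+s^v_{T,\psi(u)}=0\qquad\text{for all }uv\in E(H_T).$$
The events $A_T$ are independent, and we obtain a homomorphism $H\to G'$ exactly when all of them occur.

Put $\zeta=e^{2\pi i/q}$, and write the indicator of each equation $\xi=0$ as $q^{-1}\sum_{a\in\Z_q}\zeta^{a\xi}$. Applying the notation $f(u,z)$ to the homomorphism $\psi:H_T\to B[T]$, we get
$$q^{e(H_T)}\Pr(A_T)=\sum_{f:E(H_T)\to\Z_q}\ \prod_{u\in V(H_T)}\mathbb E\Bigl[\zeta^{\sum_z f(u,z)\,s^u_{T,z}}\Bigr].$$
The vector $(s^u_{T,z})_z$ is uniformly distributed among the vectors with sum $\beta_T(\psi(u))$. Adding $1$ to its coordinate $z$ and subtracting $1$ from its coordinate $z'$ preserves this distribution. So the expectation vanishes unless $f(u,z)=f(u,z')$ for all $z,z'$. Only balanced weightings contribute, and therefore
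$$q^{e(H_T)}\Pr(A_T)=\sum_{f\text{ balanced}}\zeta^{\sum_u\omega(u)\beta_T(\psi(u))}.$$
By Lemma~\ref{lem:weights}, this equals $1$ unless $\psi$ maps $H_T$ isomorphically onto $B[T]$. In that case $H_T=H$, because $v(H)\le v(F)$, and the sum is
$$\sum_{a\in\Z_q}\zeta^{a\sum_{y\in T}\beta_T(y)}=\begin{cases}q&\text{if $T$ is marked,}\\0&\text{otherwise.}\end{cases}$$

Define $\kappa(\psi)$ to be $q$ if $\psi$ is an isomorphism onto a marked site, $0$ if it is an isomorphism onto an unmarked site, and $1$ in all other cases. Since $\sum_Te(H_T)=m\,e(H)$, we have shown that
$$t(H,G')=t(H,G)\,q^{-m\,e(H)}\,\mathbb E[\kappa(\psi)],$$
where $\psi$ is now a uniformly random homomorphism $H\to B$. Taking $H=K_2$ gives $\rho(G')=q^{-m}\rho(G)$, and hence $\tau(H,G')=\tau(H,G)\,\mathbb E[\kappa(\psi)]$.

If $H\not\cong F$, then $\kappa$ is identically $1$. If $H=F$, then $\psi$ is an isomorphism onto a site exactly when its projection to $G$ is an induced embedding, which has probability $\theta$. Given such a projection, the site is marked with probability $1/b$. Thus $\mathbb E[\kappa(\psi)]=1-\theta+\theta q/b$.
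\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adjust}]
Lemma~\ref{lem:cube} lets us replace $G$ by a good refinement in which $\theta$ is as close to $1$ as we wish, without changing $\tau(H,G)$ for any even-hole-free $H$. We may thus assume that $\theta>0$ and $(1-\theta)\tau(F,G)<r$. Then
$$\frac1\theta\Bigl(\frac{r}{\tau(F,G)}-(1-\theta)\Bigr)$$
is a positive rational number. Write it as $q/b$ with $q\ge2$ and apply Lemma~\ref{lem:gadget}.
\end{proof}

\subsection{The hereditary case.}

\begin{proof}[Proof of Theorem~\ref{thm:her}]
Since $\F$ is hereditary, either it contains $K_2$ and some even cycle $C_{2\ell}$, or all of its members are even-hole-free. Thus (a) implies (b) by Theorem~\ref{thm:CGW}, (b) trivially implies (c), and (c) implies (a) by Theorem~\ref{thm:main}.

Clearly (e) implies (d). Suppose that (a) fails and that $p$ is slowly vanishing. Every finite subfamily of $\F$ lies in some $\E_k$, and $p\le p_k$ for large $n$. By Lemma~\ref{lem:sample}, applied with the graphs $G_k$, the family $\F$ is not $p$-forcing. So (d) implies (a).

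That (a) implies (e) is the standard eigenvalue argument of~\cite{CGW,CG}, which we recall. Let $A$ be the adjacency matrix of a large graph with the correct counts of $K_2$ and $C_{2\ell}$, and let $\lambda_1\ge\dots\ge\lambda_n$ be its eigenvalues. There are $O(n^{2\ell-1})=o((pn)^{2\ell})$ noninjective maps from $C_{2\ell}$, so
$$\sum_i\lambda_i^{2\ell}=(1+o(1))(pn)^{2\ell},\qquad\text{while}\qquad \lambda_1\ge\frac{\mathbf 1^{\mathsf T}A\mathbf 1}{n}=(1+o(1))pn .$$
Hence $\lambda_1=(1+o(1))pn$ and all other eigenvalues are $o(pn)$. If $w$ is a unit eigenvector for $\lambda_1$, then the value of $\mathbf 1^{\mathsf T}A\mathbf 1$ gives $\langle w,\mathbf 1\rangle^2=(1+o(1))n$. So $w$ is, up to sign, within $o(1)$ of $\mathbf 1/\sqrt n$. It follows that $A-p\mathbf 1\mathbf 1^{\mathsf T}$ has operator norm $o(pn)$, which implies (Q3).
\end{proof}

\subsection{The infinite case.}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and we put
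$$t(F,W)=\int_{[0,1]^{V(F)}}\prod_{uv\in E(F)}W(x_u,x_v)\,dx .$$
By a theorem of Lov\'asz and Szegedy~\cite{LSz}, every sequence of graphs with growing numbers of vertices has a subsequence along which $t(F,G)\to t(F,W)$ for some graphon $W$ and all graphs $F$. The idea of the next lemma is that the vertices of a typical clique have pairwise uncorrelated neighborhoods, and there is no room for many such vertices unless $W$ is nearly constant.

\begin{lemma}\label{lem:bessel}
Let $k\ge3$ and $0<p<1$. Let $W$ be a graphon with $t(F,W)=p^{e(F)}$ for each of the graphs $F=K_2,\dots,K_k$ and $F=K_3^-,\dots,K_{k+1}^-$. Put $u_x=W(x,\cdot)-p$. Then every $g\in L^2[0,1]$ satisfies
$$\int_0^1\langle u_x,g\rangle^2\,dx\le\frac{p(1-p)}{k}\,\|g\|_2^2 .$$
\end{lemma}

\begin{proof}
For $1\le j\le k$, let $\mu_j$ be the probability measure on $[0,1]^j$ with density
$$p^{-\binom j2}\prod_{i<i'}W(x_i,x_{i'}),$$
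and let $d_j(x_1,\dots,x_j)=\int_0^1\prod_{i}W(x_i,y)\,dy$. For $j\le k-1$ we have
$$\int d_j\,d\mu_j=p^{-\binom j2}\,t(K_{j+1},W)=p^j,\qquad \int d_j^2\,d\mu_j=p^{-\binom j2}\,t(K^-_{j+2},W)=p^{2j}.$$
So $d_j=p^j$ holds $\mu_j$-almost everywhere. Consequently, the marginal of $\mu_{j+1}$ on its first $j$ coordinates is $\mu_j$.

Let $(x_1,\dots,x_k)$ have distribution $\mu_k$. By symmetry, each $x_i$ is uniform on $[0,1]$, and each pair $(x_i,x_{i'})$ with $i\ne i'$ has distribution $\mu_2$. Almost surely, then, $d_1(x_i)=p$ and $d_2(x_i,x_{i'})=p^2$, so that
$$\langle u_{x_i},u_{x_{i'}}\rangle=0\qquad\text{and}\qquad\|u_{x_i}\|_2^2=\int_0^1W(x_i,y)^2\,dy-p^2\le p(1-p).$$
Bessel's inequality gives $\sum_{i=1}^k\langle u_{x_i},g\rangle^2\le p(1-p)\|g\|_2^2$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
The members of $\K^-$ are chordal, so by Theorem~\ref{thm:main} no finite subfamily is forcing.

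Now fix $0<p<1$ and a large graph with the correct count of every member of $\K^-$. Let $W$ be the limit of any convergent subsequence. Lemma~\ref{lem:bessel} applies to $W$ for every $k$. Thus the integral operator with kernel $W-p$ is zero, and $W=p$ almost everywhere. Hence $t(C_4,G)\to p^4$ along every convergent subsequence, and so along the whole sequence. By Theorem~\ref{thm:CGW}, our graph is $p$-quasirandom.
\end{proof}

\begin{remark}
The density $p_k$ in Theorem~\ref{thm:main} has to be small. Apply Lemma~\ref{lem:bessel} to the graphon of $G_k$, with $g$ equal to $1$ on one half and to $-1$ on the other. This gives $p_k^2\le p_k(1-p_k)/k$, that is, $p_k\le1/(k+1)$. The bound does not exclude less extreme counterexamples at higher densities. For cliques these exist at every density~\cite{ST}, but we do not know whether a finite family of even-hole-free graphs can be $p$-forcing for some particular $0<p<1$. It also remains open to decide exactly which infinite hereditary families without even cycles are forcing at constant density. By our results, those containing $\K^-$ are forcing, and those whose atoms have bounded size are not.
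\end{remark}

\end{document}
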